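\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sH}{\mathsf H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\asy}{\mathrm{asy}}
\newcommand{\LR}{\mathrm{LR}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

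\title[Velocities for Arbitrary Periodic Potentials]{Exact Velocity Decay Rates for Schr\"odinger Operators with Arbitrary Periodic Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large coupling behavior of transport for every periodic discrete Schr\"odinger operator, in any dimension and without a non-degeneracy assumption. The asymptotic velocity, the Lieb--Robinson velocity and the measure of the spectrum are each asymptotic to a positive multiple of $\mu^{-\kappa}$, where $\mu$ is the coupling and $\kappa$ is an integer given by a closed formula. The main tool is a light cone estimate valid at every coupling. At spatial decay rate $\rho$, its speed is the asymptotic velocity times $1+O(\rho^2)$, and its constants do not depend on the potential.
\end{abstract}

\maketitle

\section{Introduction}

A quantum particle in a crystal moves ballistically, with velocities given by the gradients of the Floquet band functions \cite{AK,F21,Kuch}. When the potential is strong, the particle can advance only by tunneling, and this motion may be very slow. How slow depends on the arrangement of the sites of equal potential, since these are the sites between which tunneling can be resonant.

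For $H_\mu=\Delta+\mu V$ on $\Z$, upper bounds on the velocity at large $\mu$ were obtained by Abdul-Rahman, Darras, Fischbacher and Stolz \cite{ADFS}. Abdul-Rahman, Fillman, Fischbacher and Liu \cite{AFFL} found the sharp rate in every dimension: the asymptotic and Lieb--Robinson velocities are both of order $\mu^{1-p_0}$, where $p_0$ is the smallest of the periods. They also asked whether the two velocities can ever scale differently. Both papers assume that $V$ is \emph{non-degenerate}, meaning that it takes no value twice on a period cell. This excludes, for instance, every two-valued potential with more than two sites per cell.

For degenerate potentials, earlier results concern the size of the spectrum. Last \cite{Last} gave an upper bound in one dimension. Fillman \cite{F25} showed that the measure of the spectrum tends to zero exactly when no level set of $V$ contains an infinite path. Saburova \cite{Sab} extended Last's bound to periodic graphs. Her bound does not match the lower bound of Korotyaev and Saburova \cite{KS}, and she posed the problem of finding the sharp rate or showing that her bound is always sharp \cite[Remark~1.4]{Sab}.

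In this paper we find the exact rate for all three quantities and every periodic potential. We show that the Last--Saburova bound is not always sharp, and that the two velocities cannot scale differently when the period is fixed.

The difficulty is that the bands of a degenerate potential cross, or nearly cross, on many scales. Complex branch points of the eigenvalues may then approach the real torus, so the analytic diagonalization of \cite{AFFL} is unavailable. We replace it with a non-perturbative estimate for the propagator at complex quasimomenta. The estimate uses the number of branch points, which is bounded in terms of the period, and needs no information about their location.

Section~\ref{sec:result} contains the definitions and the statements. Section~\ref{sec:complex} proves the estimate just described for general Floquet matrices. In Section~\ref{sec:proof} we combine it with degenerate perturbation theory to prove the main results.

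\section{Setting and Main Results}\label{sec:result}

Fix periods $p=(p_1,\dots,p_d)$, and put
\[
p\Z^d=p_1\Z\oplus\dots\oplus p_d\Z,\qquad W=\Z^d/p\Z^d,\qquad P=\#W,\qquad p_0=\min_jp_j.
\]
Let $V:\Z^d\to\R$ be $p$-periodic, that is, invariant under $p\Z^d$. On $\ell^2(\Z^d)$ we consider $H=\Delta+V$ and $H_\mu=\Delta+\mu V$ for $\mu>0$, where $[\Delta\psi](n)=\sum_{|m-n|_1=1}\psi(m)$. We write $|\cdot|$ for the Euclidean norm and also for Lebesgue measure. With $X=(X_1,\dots,X_d)$ the position operator, the \emph{asymptotic velocities} are
\[
v_\asy(H,\psi)=\lim_{t\to\infty}\frac1t\|Xe^{-itH}\psi\|,\qquad
v_\asy(H)=\sup_{\psi\in D(X),\ \|\psi\|=1}v_\asy(H,\psi).
\]

The decay exponent will be expressed through the Floquet matrices $H_\mu(k)=\Delta(k)+\mu V$, which act on $\C^W$ by
\[
[\Delta(k)u](n)=\sum_{j=1}^d\bigl(e^{ik_j}u(n+e_j)+e^{-ik_j}u(n-e_j)\bigr).
\]
With $\partial_j=\partial/\partial k_j$ and $0\le a,b<P$, form the matrix $T=(\tr H_\mu(k)^{a+b})_{a,b}$ and the vectors $\tau_j=(\tr H_\mu(k)^a\partial_jH_\mu(k))_a$. Set
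\[
\cD=\det T,\qquad \cN=\sum_{j=1}^d\tau_j^\top\adj(T)\,\tau_j .
\]
These are polynomials in $\mu$ whose coefficients are trigonometric polynomials in $k$.

\begin{theorem}\label{t:asy}
For every $p$-periodic $V$ there are an integer $\kappa\in\{0,\dots,p_0-1\}$ and constants $C_V,C_V'>0$ such that, as $\mu\to\infty$,
\begin{align}
v_\asy(H_\mu)&=C_V\,\mu^{-\kappa}+O(\mu^{-\kappa-2/3}),\label{eq:vasy}\\
|\spec H_\mu|&=C_V'\,\mu^{-\kappa}+O(\mu^{-\kappa-1}).\label{eq:measure}
\end{align}
The exponent is given by
\begin{equation}\label{eq:kappa}
\kappa=\tfrac12\bigl(\deg_\mu\cD-\deg_\mu\cN\bigr).
\end{equation}
\end{theorem}

The proof shows that $\kappa+1$ is the first order of degenerate perturbation theory at which an eigenvalue depends on $k$. The constant $C_V$ is the maximal group velocity of the effective Hamiltonian at that order. If the blocks of this Hamiltonian have simple eigenvalues, as they do for non-degenerate $V$, the error in \eqref{eq:vasy} improves to $O(\mu^{-\kappa-1})$, as in \cite{AFFL}. For general periodic hopping the exponent $2/3$ is optimal (Remark~\ref{r:twothirds}). We do not know whether it is optimal for the nearest-neighbor operator $\Delta$.

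We next relate $\kappa$ to the geometry of the level sets. Let $L$ be the least integer such that some level set of $V$ contains an infinite sequence of distinct sites with consecutive $\ell^1$-distances at most $L$. Call a nearest-neighbor path $n_0,\dots,n_r$ \emph{winding} if $n_r-n_0\in p\Z^d\setminus\{0\}$. Let $\omega$ be the minimum of $\#\{1\le j\le r:V(n_j)\ne a\}$ over all winding paths and both $a\in\{\min V,\max V\}$.

\begin{theorem}\label{t:geometry}
The exponent $\kappa$ has the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item $L-1\le\kappa\le\omega\le p_0-1$, and $\kappa=0$ if and only if $L=1$.
\item For each $p$, every value in $\{0,\dots,p_0-1\}$ occurs.
\item On $\Z$, the $6$-periodic potential $(0,2,3,0,4,12)$ has $\kappa=2$, while $(0,2,3,0,4,13)$ has $\kappa=3$. Both have $L=3$.
\end{enumerate}
\end{theorem}

For non-degenerate $V$ one has $L=p_0$, and (a) gives the exponent $p_0-1$ of \cite{AFFL}. Given \eqref{eq:measure}, the inequality $\kappa\ge L-1$ is the bound of \cite{Last,Sab}, and the criterion for $\kappa=0$ is that of \cite{F25}. Part (c) shows that this bound can be strict. It also shows that no formula for $\kappa$ can depend only on the level sets and the order of the values.

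We turn to light cones. For $\rho>0$, the \emph{Lieb--Robinson velocity} $v_\LR(H,\rho)$ (compare \cite{LR}) is the infimum of those $w\ge0$ for which there is a constant $C$ with
\begin{equation}\label{eq:LRdef}
|\langle\delta_n,e^{-itH}\delta_m\rangle|\le Ce^{-\rho(|n-m|-w|t|)}\qquad\text{for all }n,m\in\Z^d,\ t\in\R.
\end{equation}
We use Euclidean distance to match the definition of $v_\asy$. Passing to the $\ell^1$-distance used in \cite{AFFL} changes $\rho$ and $w$ by factors of at most $\sqrt d$. The following theorem has no large parameter.

\begin{theorem}\label{t:LR}
For every $\rho_0>0$ there is $C=C(d,p,\rho_0)$ such that, for all $p$-periodic $V$, all $0<\rho\le\rho_0$ and all $n,m,t$,
\begin{equation}\label{eq:cone}
|\langle\delta_n,e^{-itH}\delta_m\rangle|\le C\exp\Bigl(-\rho\bigl(|n-m|-(1+C\rho^2)\,v_\asy(H)\,|t|\bigr)\Bigr).
\end{equation}
Moreover,
\begin{gather}
v_\asy(H)\le v_\LR(H,\rho)\le(1+C\rho^2)\,v_\asy(H),\label{eq:compare}\\
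(\pi\sqrt d\,P)^{-1}|\spec H|\le v_\asy(H)\le2P^2\,|\spec H|.\label{eq:bernstein}
\end{gather}
\end{theorem}

This answers the question of \cite{AFFL} for every family of potentials with a fixed period. The order $\rho^2$ is optimal, because the free operator on $\Z$ has $v_\asy=2$ and $v_\LR=2\rho^{-1}\sinh\rho$ by \eqref{eq:LRgamma} below. If $0<\delta\le1$ and $|n-m|\ge(1+\delta)v_\asy|t|$, optimizing \eqref{eq:cone} in $\rho$ gives the bound $C\exp(-c\,\delta^{3/2}v_\asy|t|)$.

The closest earlier result is due to Cedzich, Joye, Werner and Werner \cite{CJWW}. They proved large deviation bounds outside the propagation region of a fixed periodic operator and identified the power $3/2$. What is new in \eqref{eq:cone} is its uniformity in $V$, which is what a large coupling limit requires. Equality of $v_\asy$ with the infimal Lieb--Robinson velocity was proved for electric quantum walks in \cite{ACS}, where a non-periodic counterexample is also given. The first inequality in \eqref{eq:compare} goes back to \cite{ADFS}.

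\begin{coro}\label{c:LR}
For every $p$-periodic $V$ and every $\rho>0$ there is $C_{V,\rho}\ge C_V$ such that
\[
v_\LR(H_\mu,\rho)=(C_{V,\rho}+o(1))\,\mu^{-\kappa}\qquad(\mu\to\infty),
\]
and $C_{V,\rho}=C_V+O(\rho^2)$ as $\rho\to0$. Furthermore, $H_\mu$ satisfies \eqref{eq:LRdef} for all $\mu>0$ with $w=C_1\mu^{-\kappa}$, where $C$ and $C_1$ do not depend on $\mu$.
\end{coro}

For non-degenerate $V$, it is shown in \cite{AFFL} that a particle started at a single site moves at the same rate as the fastest state. In general this holds for some sites but not for all, and non-integer exponents appear.

\begin{theorem}\label{t:site}
Let $V$ be $p$-periodic.
\begin{enumerate}[label={\rm(\alph*)}]
\item The limit of $\mu^\kappa v_\asy(H_\mu,\delta_n)$ as $\mu\to\infty$ exists for every $n$, and is positive for some $n$.
\item For every $n$ there are $c>0$, a rational $\beta\ge\kappa$ and an integer $l\ge0$ with $v_\asy(H_\mu,\delta_n)\sim c\,\mu^{-\beta}(\log\mu)^{l/2}$.
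\item There are a two-valued periodic potential on $\Z^2$ and a site $n$ for which $\kappa=0$, $\beta=1/2$ and $l=0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:graphs}
The proofs of \eqref{eq:vasy}, \eqref{eq:measure}, Theorem~\ref{t:LR} and Corollary~\ref{c:LR} apply to any finite-range periodic self-adjoint hopping operator in place of $\Delta$, with constants depending also on the range. For the large coupling statements one needs only that the largest band width is bounded below by a power of $\mu$. For the adjacency operator of a connected $\Z^d$-periodic graph this follows from the proof of Lemma~\ref{l:lower}, with $a=\max V$ and $2d$ replaced by the maximal degree. So \eqref{eq:measure} holds in the full setting of \cite{Sab}. There \eqref{eq:kappa} holds once the size of $T$ is taken to be the generic number of distinct Floquet eigenvalues.
\end{remark}

\section{Eigenvalues and Eigenprojections at Complex Quasimomenta}\label{sec:complex}

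In this section a \emph{Floquet matrix} of size $P$ and range $R\ge1$ is any function
\[
\sH(k)=\sum_{x\in\Z^d,\ |x|\le R}h_xe^{i\langle x,k\rangle},\qquad h_x\in\C^{P\times P},\quad h_{-x}=h_x^*,\quad k\in\C^d.
\]
Its ordered eigenvalues are Lipschitz functions on $\R^d$. Let $v(\sH)$ be the largest of their Lipschitz constants, and let $\bw(\sH)$ be the largest length of their ranges. By periodicity, $\bw(\sH)\le\pi\sqrt d\,v(\sH)$. Following \cite{CJWW}, we also consider
\[
\gamma_\rho(\sH)=\rho^{-1}\max\{|\Im\lambda|:\lambda\in\spec\sH(k+iy),\ k,y\in\R^d,\ |y|=\rho\}.
\]

\begin{theorem}\label{t:core}
For every $\rho_0>0$ there is $C=C(d,P,R,\rho_0)$ such that every Floquet matrix satisfies
\[
\|e^{-it\sH(k+iy)}\|\le C\exp\bigl((\rho+C\rho^3)\,v(\sH)\,|t|\bigr)
\]
for all $t\in\R$ and $k,y\in\R^d$ with $\rho=|y|\le\rho_0$. In particular, $\gamma_\rho(\sH)\le(1+C\rho^2)\,v(\sH)$.
\end{theorem}

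We work on one complex line at a time. Fix $k\in\R^d$ and a unit vector $\xi\in\R^d$, and abbreviate $\sH(k+s\xi)$ to $\sH(s)$ for $s\in\C$. Let $q$ be the largest number of distinct eigenvalues of $\sH(s)$ as $s$ varies, and put
\[
T(s)=(\tr\sH(s)^{a+b})_{0\le a,b<q},\qquad \cD(s)=\det T(s).
\]
If $\lambda_j$ are the distinct eigenvalues of $\sH(s)$ and $m_j$ their algebraic multiplicities, then
\begin{equation}\label{eq:hankel}
T=\mathcal V\diag(m_j)\,\mathcal V^\top,\qquad \mathcal V_{aj}=\lambda_j^a .
\end{equation}
So $\cD(s)\neq0$ exactly when there are $q$ distinct eigenvalues. Off the discrete set of zeros of $\cD$, the $\lambda_j$ and their Riesz projections $\Pi_j$ are locally holomorphic. There $\sH=\sum_j\lambda_j\Pi_j$, since this identity holds on the real axis and continues analytically. The function $\max_j\Im\lambda_j(s)$ is continuous, and off a discrete set it is locally a maximum of harmonic functions. Hence it is subharmonic on $\C$.

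\begin{lemma}\label{l:rough}
Every Floquet matrix has the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item Each eigenvalue $\lambda$ of $\sH(s)$ satisfies $\displaystyle|\Im\lambda|\le\frac{P\bw(\sH)}{2\log(1+e^{-PR|\Im s|})}$.
\item $v(\sH)\le\gamma_\rho(\sH)$ for every $\rho>0$.
\item $v(\sH)\le2P^2R\,\bw(\sH)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $c_1,\dots,c_P$ be the midpoints of the bands. For $\lambda\notin\R$ put
\[
g(s)=\frac{\det(\lambda-\sH(s))}{\prod_j(\lambda-c_j)}.
\]
On the real axis, $|g-1|\le B:=\exp\bigl(P\bw(\sH)/(2|\Im\lambda|)\bigr)-1$. The function $g-1$ has exponential type at most $PR$, so $|g(s)-1|\le Be^{PR|\Im s|}$ by Phragm\'en--Lindel\"of. Thus $g(s)=0$ forces $B\ge e^{-PR|\Im s|}$, which is the claim.

(b) The subharmonic function $\max_j\Im\lambda_j(s)-\gamma_\rho\Im s$ is bounded on the strip $0\le\Im s\le\rho$ and nonpositive on its boundary. It is therefore nonpositive in the strip. This gives $\lambda_j'(s)\le\gamma_\rho$ at every real $s$ with $\cD(s)\ne0$. The line and its orientation are arbitrary, so (b) follows.

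(c) Combine (a) and (b) with $\rho=1/(PR)$.
\end{proof}

Part (c) is in the spirit of Bronshtein's Lipschitz bound for roots of hyperbolic polynomials \cite{Bron}. The next lemma collects standard Tur\'an-type facts. Let $\mathcal E_N$ be the set of sums $\sum_{l=1}^Nc_le^{i\theta_ls}$ with $c_l\in\C$ and $\theta_l\in[-N,N]$.

\begin{lemma}\label{l:exp}
Let $0\ne f\in\mathcal E_N$, $0<r\le r_0$ and $0<\delta<1$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $f$ has at most $Z(N,r_0)$ zeros in $|s|\le r_0$.
\item $\max_{|s|\le r}|f|\le C(N,r_0)\max_{[-r,r]}|f|$.
\item If $f$ has no zeros with $\bigl||s|-r\bigr|<\delta r$, then $\max_{|s|\le r}|f|\le C(N,r_0,\delta)\min_{|s|=r}|f|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $F(s)=f(rs)$ solves an equation $\prod_{l=1}^N(\partial_s-i\theta_l')F=0$ with $|\theta_l'|\le Nr_0$. The solutions of all such equations with $\sum_{j<N}|F^{(j)}(0)|=1$ form a set of nonzero entire functions that is compact for locally uniform convergence. With Hurwitz's theorem and the identity theorem, this gives (a) and (b). By Hurwitz's theorem, the members with no zeros in $\bigl||s|-1\bigr|<\delta$ form a closed subset, which gives (c).
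\end{proof}

\begin{lemma}\label{l:proj}
For every $0<\rho\le\rho_0$ there is $r\in[\rho,2\rho]$ such that $\cD(s)\ne0$ and $\|\Pi_j(s)\|\le C(d,P,R,\rho_0)$ for all $j$ and all $|s|=r$.
\end{lemma}

\begin{proof}
For a matrix $Y$, identity \eqref{eq:hankel} gives
\[
\mathcal P_s(Y):=\sum_j\frac{\tr(\Pi_jY)}{m_j}\,\Pi_j=\sum_{a,b}(T^{-1})_{ab}\tr(\sH^aY)\,\sH^b .
\]
Hence $\cD$ and the entries of $\cD(s)\mathcal P_s(Y)$ lie in $\mathcal E_N$ for some $N=N(d,P,R)$. For real $s$ the $\Pi_j$ are orthogonal projections, so $\|\mathcal P_s(Y)\|\le\|Y\|$.

Let $Z$ bound the number of zeros of $\cD$ in $|s|\le3\rho_0$. Choose $r\in[\rho,2\rho]$ at distance at least $\rho/(2Z+2)$ from the modulus of each of them. Apply Lemma~\ref{l:exp}(b) to the entries of $\cD\mathcal P_s(Y)$ and Lemma~\ref{l:exp}(c) to $\cD$. This gives $\|\mathcal P_s(Y)\|\le C\|Y\|$ on $|s|=r$. Since $\tr(\Pi_jY)/m_j$ is an eigenvalue of $\mathcal P_s(Y)$, we obtain $|\tr(\Pi_jY)|\le CP\|Y\|$ for all $Y$. Therefore $\|\Pi_j\|\le CP$.
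\end{proof}

The following lemma is the source of the cubic term. It expresses the fact that the linear and quadratic terms of a decreasing real analytic function cannot produce a positive imaginary part.

\begin{lemma}\label{l:annulus}
There is an absolute constant $A\ge4$ with the following property. Let $\nu$ be holomorphic near the annulus $r_1\le|s|\le r_2$, with $\nu$ real and $\nu'\le0$ at its real points. Suppose that $\Im\nu\le U_j$ on the upper semicircle of radius $r_j$, where $U_1,U_2\ge0$. If $Ar_1\le r\le r_2/A$, then on the upper semicircle of radius $r$,
\[
\Im\nu\le A\bigl(U_2(r/r_2)^3+U_1(r_1/r)^2\bigr).
\]
\end{lemma}

\begin{proof}
Rescale so that $r_2=1$, and assume $4r_1\le r\le1/4$. All constants in this proof are absolute. Write $\nu=\sum_{n\in\Z}a_ns^n$, where the $a_n$ are real, and put
\begin{gather*}
\nu_0=a_{-1}s^{-1}+a_0+a_1s+a_2s^2,\\
S=|a_1|+|a_2|r+|a_{-1}|r^{-2},\qquad E=\max_{r/2\le|s|\le2r}|\nu'-\nu_0'|.
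\end{gather*}

\emph{The main part.} Let $|s|=r$ and $\Im s>0$. Give the points $x=\pm r/2$ the weight $w_x=1/10$, and the points $x=\pm2r$ the weight $w_x=2/5\pm\Re s/(4r)$. All weights are at least $1/10$, and
\[
\sum w_x=1,\qquad\sum w_xx=\Re s,\qquad\sum w_xx^{-2}=r^{-2}.
\]
Consequently
\[
\frac{\Im\nu_0(s)}{\Im s}=a_1+2a_2\Re s-a_{-1}r^{-2}=\sum_xw_x\,\nu_0'(x).
\]
Since $\nu'(x)\le0$, we have $\nu_0'(x)\le E$, and so $\nu_0'(x)\le2E-|\nu_0'(x)|$. The four values $\nu_0'(x)$ determine $(a_1,a_2r,a_{-1}r^{-2})$ through a fixed linear map, so $\sum_x|\nu_0'(x)|$ is at least a constant multiple of $S$. Integrating along the arc from the nearest real point gives $|\Im(\nu-\nu_0)(s)|\le\frac\pi2E\Im s$. Altogether, for some $c>0$,
\begin{equation}\label{eq:main}
\Im\nu(s)\le(4E-cS)\Im s .
\end{equation}

\emph{The remainder.} We have $\Im\nu(\tau e^{i\phi})=\sum_{n\ge1}c_n(\tau)\sin n\phi$ with $c_n(\tau)=a_n\tau^n-a_{-n}\tau^{-n}$. Integrate the inequality $|\sin n\phi|\le n\sin\phi$ over $[0,\pi]$ against the nonnegative function $U_j-\Im\nu(r_je^{i\phi})$. This gives $|c_n(r_j)|\le n(|c_1(r_j)|+3U_j)$. Hence $|c_n(r_j)|\le nN_j$, where
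\[
N_1=Sr^2/r_1+3U_1,\qquad N_2=S+3U_2 .
\]
From $(1-r_1^{2n})a_n=c_n(1)-r_1^nc_n(r_1)$ and $a_{-n}=r_1^{2n}a_n-r_1^nc_n(r_1)$ we get, for $n\ge1$,
\[
|a_n|\le2n(N_2+r_1^nN_1),\qquad|a_{-n}|\le r_1^{2n}|a_n|+nr_1^nN_1 .
\]
Insert these in
\[
E\le\sum_{n\ge3}n|a_n|(2r)^{n-1}+\sum_{n\ge2}n|a_{-n}|(2/r)^{n+1}.
\]
In the second sum use $|a_2|\le S/r$ for $n=2$, and $r_1^{2n}(2/r)^{n+1}\le(2r)^{n-1}$ for $n\ge3$. The result is
\begin{align*}
E&\le C\bigl(r^2N_2+r_1^2r^{-3}N_1+(r_1/r)^4S\bigr)\\
&\le C'(r^2+r_1/r)S+C'\bigl(U_2r^2+U_1r_1^2r^{-3}\bigr).
\end{align*}
If $A$ is large and $Ar_1\le r\le1/A$, then $4C'(r^2+r_1/r)\le c$. The lemma now follows from \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:core}]
We may assume $\rho>0$ and, replacing $\sH$ by $-\sH$ if necessary, $t\ge0$. Take $\xi=y/\rho$ and $v=v(\sH)$. The function
\[
u(s)=\max\bigl\{0,\ \max_j\Im\lambda_j(s)-v\Im s\bigr\}
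\]
is continuous, subharmonic, and zero on $\R$. Let $U(r)$ be its maximum on the upper semicircle of radius $r$. Then $U$ is continuous, and it is nondecreasing by the maximum principle.

Suppose that $\cD$ has no zeros in $r_1\le|s|\le r_2$. Each $\lambda_j$ is then holomorphic near the closed upper half of this annulus and real on both of its real segments. It extends to the whole annulus by reflection. Lemma~\ref{l:annulus} applies to $\nu=\lambda_j-vs$. If $r_2\ge2A^2r_1$, the choice $r=2Ar_1$ gives
\[
U(r_1)\le U(2Ar_1)\le8A^4(r_1/r_2)^3U(r_2)+\tfrac12U(r_1).
\]
It follows that
\begin{equation}\label{eq:step}
U(r_1)\le16A^6(r_1/r_2)^3U(r_2).
\end{equation}
If $r_2<2A^2r_1$, then \eqref{eq:step} follows from monotonicity alone. By continuity, \eqref{eq:step} holds whenever the open annulus contains no zero of $\cD$.

By Lemma~\ref{l:exp}(a), the moduli of the zeros of $\cD$ cut any interval $[r,2\rho_0]$ into a bounded number of pieces. Apply \eqref{eq:step} on each piece. Lemma~\ref{l:rough}(a) gives $U(2\rho_0)\le Cv$, so
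\[
U(r)\le Cvr^3\qquad(0<r\le2\rho_0).
\]

Finally, consider the entire function $\Phi(s)=e^{-it(\sH(s)-vs)}$, which is unitary for real $s$. On the upper semicircle of the radius $r\in[\rho,2\rho]$ given by Lemma~\ref{l:proj},
\[
\|\Phi(s)\|\le\sum_j\|\Pi_j(s)\|\,e^{t\Im(\lambda_j(s)-vs)}\le Ce^{tU(r)}\le Ce^{Cv\rho^3t}.
\]
By the maximum principle on the half-disc, the same bound holds at $s=i\rho$. Since $e^{-it\sH(i\rho)}=e^{v\rho t}\Phi(i\rho)$, the proof is complete.
\end{proof}

\section{Proof of Main Results}\label{sec:proof}

\subsection{Floquet Theory}
We recall the standard facts that we need; see \cite{AK,CJWW,F21,Kuch}. The function $H(k)=\Delta(k)+V$ is a Floquet matrix of size $P$ and range $1$, and $\spec H$ is the union of its bands. Integrals over $\T^d=(\R/2\pi\Z)^d$ are taken with respect to normalized Haar measure. We have
\begin{equation}\label{eq:kernel}
\langle\delta_n,e^{-itH}\delta_m\rangle=\int_{\T^d}e^{i\langle k,n-m\rangle}\,[e^{-itH(k)}]_{nm}\,dk,
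\end{equation}
where the matrix indices are read in $W$.

For a Floquet matrix $\sH$ and real $k$, put $G_j^{\sH}(k)=\sum_QQ\,\partial_j\sH(k)\,Q$, where $Q$ runs over the eigenprojections of $\sH(k)$. For almost every $k$ the multiplicities are locally constant. At such $k$, an eigenvalue $\lambda$ with projection $Q$ satisfies the Feynman--Hellmann formula $Q\,\partial_j\sH\,Q=(\partial_j\lambda)Q$. The strong limit of $t^{-1}e^{itH}X_je^{-itH}$ has fibers $G_j^H(k)$. This gives
\begin{equation}\label{eq:velocities}
v_\asy(H)=v(H(\cdot)),\qquad v_\asy(H,\delta_n)^2=\int_{\T^d}\sum_{j=1}^d\|G_j^H(k)\delta_n\|^2\,dk .
\end{equation}
From now on we write $v(H)$, $\bw(H)$ and $\gamma_\rho(H)$ for the quantities attached to $H(\cdot)$.

\subsection{Degenerate Eigenvalue Perturbation}
We begin with a lower bound that will force the perturbation scheme to stop. It rests on the positivity of sums over closed paths, as in \cite{KS}.

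\begin{lemma}\label{l:lower}
There is $c>0$ such that $\bw(H_\mu)\ge c\mu^{-\omega}$ for all $\mu\ge1$.
\end{lemma}

\begin{proof}
Shifting $k$ by $(\pi,\dots,\pi)$ changes the sign of $\Delta(k)$. We may therefore assume that $\omega$ is attained with $a=\max V$. Put $\lambda=\mu a+2d+1$ and $D=(\lambda-\mu V)^{-1}$, so that $\|D\Delta(k)\|<1$. With the eigenvalues of $H_\mu(k)$ repeated by multiplicity,
\[
\sum_{j=1}^P\log(\lambda-\lambda_j(k))=-\log\det D-\sum_{r\ge1}\frac1r\tr(D\Delta(k))^r .
\]
The $r$th trace is the sum of $D(n_1)\cdots D(n_r)e^{i\langle k,n_r-n_0\rangle}$ over paths with $n_r-n_0\in p\Z^d$, taken modulo translation by $p\Z^d$. All the weights are positive. An optimal winding path thus shows that some nonconstant Fourier coefficient of the left side has modulus at least $c\mu^{-\omega}$. Since $\lambda-\lambda_j(k)\ge1$, the oscillation of the left side is at most $P\bw(H_\mu)$.
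\end{proof}

We now run Kato's reduction process \cite[Section~II.2.3]{Kato} for all $k$ at once. Call a matrix function $M(\eps,k)$ \emph{admissible} if
\begin{itemize}
\item for each $\rho$, it is bounded and holomorphic on $\{|\eps|<\eps_\rho,\ |\Im k|<\rho\}$ for some $\eps_\rho>0$;
\item it is Hermitian for real $(\eps,k)$;
\item its Taylor coefficients in $\eps$ are trigonometric polynomials in $k$.
\end{itemize}

\begin{lemma}\label{l:reduction}
There are an integer $0\le\kappa\le\omega$, distinct real polynomials $E_\alpha$ of degree at most $\kappa$, and admissible functions $\Pi_\alpha$ and $M$ such that, with $\eps=1/\mu$,
\begin{equation}\label{eq:normal}
H_\mu(k)=\sum_\alpha\mu E_\alpha(\eps)\,\Pi_\alpha(\eps,k)+\mu^{-\kappa}M(\eps,k).
\end{equation}
The $\Pi_\alpha$ are mutually annihilating nonzero projections that sum to $I$ and commute with $M$. The Floquet matrix $K(k)=M(0,k)$ has $v(K)>0$.
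\end{lemma}

\begin{proof}
We construct successive representations
\[
V+\eps\Delta(k)=\sum_\alpha E_\alpha(\eps)\Pi_\alpha+\eps^rM_r,\qquad r=0,1,\dots,
\]
with distinct real polynomials $E_\alpha$ of degree less than $r$ and with $\Pi_\alpha$, $M_r$ satisfying the stated admissibility and commutation conditions. At $r=0$ take one index, $E=0$, $\Pi=I$ and $M_0=V+\eps\Delta(k)$. We stop as soon as $v(M_r(0,\cdot))>0$.

Suppose instead that the eigenvalues of $M_r(0,k)$ do not depend on $k\in\R^d$, and call the distinct ones $c_l$. The eigenprojections $Q_l(0,k)$ are fixed polynomials in $M_r(0,k)$, so they are trigonometric polynomials. The identity
\[
(\zeta-M_r(0,k))^{-1}=\sum_l\frac{Q_l(0,k)}{\zeta-c_l}
\]
extends to all $k\in\C^d$. By the Neumann series, the Riesz projections $Q_l(\eps,k)$ of $M_r(\eps,k)$ for small circles around the $c_l$ are admissible and sum to $I$. They commute with $M_r$ and with every $\Pi_\alpha$. For the next stage take the nonzero projections $\Pi_\alpha Q_l$, the polynomials $E_\alpha+c_l\eps^r$, and
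\[
M_{r+1}=\eps^{-1}\sum_l(M_r-c_l)Q_l .
\]
This is admissible because the sum vanishes at $\eps=0$.

The process does not stop at $r=0$, since $M_0(0,k)=V$. If it reaches stage $r$, then Weyl's inequality gives $\bw(H_\mu)=O(\mu^{1-r})$. By Lemma~\ref{l:lower}, it stops at some $r\le\omega+1$. Put $\kappa=r-1$ and $M=M_r$.
\end{proof}

Until \eqref{eq:kappa} has been verified, $\kappa$ denotes the integer of Lemma~\ref{l:reduction}. We write $M_\eps=M(\eps,\cdot)$, and define $\gamma_\rho(M_\eps)$ by the same formula as for Floquet matrices. The numbers $\mu E_\alpha(\eps)$ are real, so \eqref{eq:normal} gives, for fixed $\rho$ and large $\mu$,
\begin{equation}\label{eq:gamma}
\gamma_\rho(H_\mu)=\mu^{-\kappa}\gamma_\rho(M_\eps).
\end{equation}
These numbers are also separated by at least $c\mu^{1-\kappa}$. For large $\mu$, the parts of $\spec H_\mu$ belonging to different $\alpha$ are therefore disjoint.

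\begin{lemma}\label{l:fibers}
For large $\mu$, the matrices $\mu^\kappa G_j^{H_\mu}(k)$ are uniformly bounded. They converge to $G_j^K(k)$ for almost every $k\in\R^d$.
\end{lemma}

\begin{proof}
For large $\mu$, each eigenprojection $Q$ of $H_\mu(k)$ lies under a single $\Pi_\alpha$, and its range lies in an eigenspace of $M_\eps(k)$. Differentiating $\Pi_{\alpha'}^2=\Pi_{\alpha'}$ shows that $\Pi_\alpha(\partial_j\Pi_{\alpha'})\Pi_\alpha=0$ for all $\alpha,\alpha'$. Hence $\mu^\kappa Q(\partial_jH_\mu)Q=Q(\partial_jM_\eps)Q$, which gives the uniform bound.

Fix a point $k$ near which the multiplicities of $K$ are constant. For an eigenvalue $\nu$ of $K(k)$, let $Q_\eps^\nu$ be the spectral projection of $M_\eps(k)$ for the eigenvalues near $\nu$. Then $Q_\eps^\nu\to Q_0^\nu$, and
\[
Q_\eps^\nu(\partial_jM_\eps)Q_\eps^\nu=(\partial_j\nu)Q_\eps^\nu+o(1).
\]
Each $Q$ lies under one $Q_\eps^\nu$. Summing over $Q$ gives the convergence.
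\end{proof}

\subsection{Proofs of Main Results}

\begin{proof}[Proof of Theorem~\ref{t:LR}]
As in \cite{AFFL}, we move the contour in \eqref{eq:kernel}. Replacing $k$ by $k+iy$ with $y=\rho(n-m)/|n-m|$ gives, for $n\ne m$,
\begin{equation}\label{eq:shift}
|\langle\delta_n,e^{-itH}\delta_m\rangle|\le e^{-\rho|n-m|}\max_{k\in\R^d,\ |y|=\rho}\|e^{-itH(k+iy)}\|.
\end{equation}
Theorem~\ref{t:core} and \eqref{eq:velocities} now give \eqref{eq:cone}; the case $n=m$ is trivial.

Next we show that
\begin{equation}\label{eq:LRgamma}
v_\LR(H,\rho)=\gamma_\rho(H).
\end{equation}
Let $w>\gamma_\rho(H)$. The spectra of all the matrices in \eqref{eq:shift} lie inside a fixed rectangle with horizontal sides $\Im\lambda=\pm\rho w$. Cauchy's formula on this rectangle bounds the maximum in \eqref{eq:shift} by $Ce^{\rho w|t|}$, so \eqref{eq:LRdef} holds.

Conversely, assume \eqref{eq:LRdef}. For $|y|=\rho'<\rho$, summing the Fourier series of $e^{-itH(k)}$ gives $\|e^{-itH(k+iy)}\|\le C_{\rho'}e^{\rho w|t|}$. Thus $\rho'\gamma_{\rho'}(H)\le\rho w$. Letting $\rho'\uparrow\rho$ proves \eqref{eq:LRgamma}.

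Now \eqref{eq:compare} follows from Lemma~\ref{l:rough}(b) and Theorem~\ref{t:core}. Finally, \eqref{eq:bernstein} follows from Lemma~\ref{l:rough}(c), the bound $\bw(H)\le\pi\sqrt d\,v(H)$, and $\bw(H)\le|\spec H|\le P\bw(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:asy}]
A straight path through a maximum of $V$ shows that $\omega\le p_0-1$. Hence $0\le\kappa\le p_0-1$.

\smallskip\noindent\textbf{The velocity.}
We use the following observation. If $\|e^{-itB}\|\le Ce^{\theta|t|}$ for all real $t$, then $\|(\lambda-B)^{-1}\|\le C/(|\Im\lambda|-\theta)$ for $|\Im\lambda|>\theta$. So every eigenvalue $\lambda$ of another matrix $B'$ satisfies $|\Im\lambda|\le\theta+C\|B-B'\|$.

Put $v_\mu=\mu^\kappa v(H_\mu)$, and let $|y|=\rho\le1$. Below, constants do not depend on $\rho$ or on large $\mu$. We have $\|M_\eps(k+iy)-K(k+iy)\|\le C\eps$. Lemma~\ref{l:rough}(b), \eqref{eq:gamma}, and Theorem~\ref{t:core} applied to $K$ give
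\[
v_\mu\le\gamma_\rho(M_\eps)\le(1+C\rho^2)\,v(K)+C\eps/\rho .
\]
In particular, $v_\mu$ is bounded. For the opposite inequality, \eqref{eq:normal} gives
\[
e^{-itM_\eps}=\sum_\alpha e^{it\mu^{\kappa+1}E_\alpha(\eps)}\,\Pi_\alpha\,e^{-it\mu^\kappa H_\mu}.
\]
The $\Pi_\alpha$ are bounded, and the constant in Theorem~\ref{t:core} is the same for all the matrices $H_\mu$. Hence $\|e^{-itM_\eps(k+iy)}\|\le C\exp((\rho+C\rho^3)v_\mu|t|)$, and so
\[
v(K)\le\gamma_\rho(K)\le(1+C\rho^2)\,v_\mu+C\eps/\rho .
\]
The choice $\rho=\eps^{1/3}$ proves \eqref{eq:vasy} with $C_V=v(K)$.

\smallskip\noindent\textbf{The spectrum.}
Let $\nu_{\alpha,l}(\eps,k)$ be the ordered eigenvalues of $M_\eps(k)$ on the range of $\Pi_\alpha(\eps,k)$. The bands of $H_\mu$ are the ranges of the functions $\mu E_\alpha(\eps)+\mu^{-\kappa}\nu_{\alpha,l}(\eps,\cdot)$. Apply Weyl's inequality to $M\Pi_\alpha+\theta(I-\Pi_\alpha)$ with a large constant $\theta$. It shows that $\nu_{\alpha,l}(\eps,k)=\nu_{\alpha,l}(0,k)+O(\eps)$, uniformly in real $k$. Bands with different $\alpha$ are disjoint, so \eqref{eq:measure} holds with
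\[
C_V'=\sum_\alpha\Bigl|\bigcup_l\nu_{\alpha,l}(0,\R^d)\Bigr|.
\]
This is positive because $v(K)>0$.

If for each $\alpha$ the $\nu_{\alpha,l}(0,k)$ are distinct at every real $k$, then the $\nu_{\alpha,l}$ are jointly analytic, and $v_\mu=v(K)+O(\eps)$. For non-degenerate $V$ this always happens, because each $\Pi_\alpha$ has rank one.

\smallskip\noindent\textbf{The exponent.}
At $\mu=0$ the eigenvalues are $\sum_j2\cos(k_j+2\pi n_j/p_j)$ for $n\in W$. These are distinct functions of $k$, so $\cD\not\equiv0$. Where $\cD\ne0$, the eigenvalues $\lambda_l$ of $H_\mu(k)$ are simple, $T=\mathcal V\mathcal V^\top$ as in \eqref{eq:hankel}, and $\tau_j=\mathcal V(\partial_j\lambda_l)_l$. Therefore
\begin{equation}\label{eq:ratio}
\cN/\cD=\sum_l|\nabla\lambda_l|^2=\sum_j\tr\,(G_j^{H_\mu})^2 .
\end{equation}
By Lemma~\ref{l:fibers}, $\mu^{2\kappa}\cN/\cD\to\sum_j\tr(G_j^K)^2$ almost everywhere. Since $v(K)>0$, the limit is positive on a set of positive measure. The leading coefficients of $\cD$ and $\cN$ in $\mu$ vanish only on a null set of $k$, and \eqref{eq:kappa} follows.
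\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:LR}]
By \eqref{eq:LRgamma}, \eqref{eq:gamma} and the continuity of eigenvalues, $\mu^\kappa v_\LR(H_\mu,\rho)$ tends to $C_{V,\rho}:=\gamma_\rho(K)$. Lemma~\ref{l:rough}(b) and Theorem~\ref{t:core} compare this limit with $C_V=v(K)$. The last assertion follows from \eqref{eq:cone}, because $v_\asy(H_\mu)\le2d$ and \eqref{eq:vasy} show that $\mu^\kappa v_\asy(H_\mu)$ is bounded on $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:geometry}]
(a) We have already shown that $\kappa\le\omega\le p_0-1$. The proof of $\kappa\ge L-1$ is a version of the argument in \cite{Last,Sab}, and we may assume $L\ge2$.

Fix a value $a$ of $V$ and let $S=V^{-1}(a)$. Distances below are $\ell^1$-distances. Join two sites of $S$ if their distance is at most $L-1$. The resulting clusters are finite, by the definition of $L$. For $n$ in a fundamental cell, let $\phi(n)$ be the barycenter of a cluster nearest to $n$. Extend $\phi$ by $\phi(n+m)=\phi(n)+m$ for $m\in p\Z^d$. If $n,n'$ are neighbors and $\phi(n)\ne\phi(n')$, then their clusters differ, so
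\[
\dist(n,S)+\dist(n',S)\ge L-1 .
\]

Conjugating $H_\mu(k)$ by the diagonal unitary $e^{i\langle k,n-\phi(n)\rangle}$ turns the hopping phases into $e^{i\langle k,\phi(n')-\phi(n)\rangle}$. Let $u$ be a normalized eigenvector whose eigenvalue $\lambda$ is within $2d$ of $\mu a$. For large $\mu$ and $n\notin S$, the eigenvalue equation gives $|u(n)|\le C\mu^{-1}\max_{|n'-n|_1=1}|u(n')|$. Iterating, we get $|u(n)|\le C\mu^{-\dist(n,S)}$. The Feynman--Hellmann formula for the conjugated matrix involves only edges with $\phi(n)\ne\phi(n')$, so $|\nabla\lambda|\le C\mu^{1-L}$ almost everywhere. Every eigenvalue is within $2d$ of some $\mu a$, and hence $\kappa\ge L-1$.

If $L=1$, some level set contains an infinite path of distinct sites, and therefore a winding path, say of length $r$. In the proof of Lemma~\ref{l:reduction} we have $M_1(0,k)=\sum_a\chi_a\Delta(k)\chi_a$, where $\chi_a$ is the indicator of $V^{-1}(a)$. The trace of its $r$th power is a sum over paths with positive weights, and it is not constant. So the process stops at stage $1$, and $\kappa=0$.

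(b) Suppose $p_1=p_0$ and $0\le j\le p_0-1$. On $W$, let $V$ take its maximum at the sites $le_1$ with $0\le l<p_0-j$, and distinct smaller values elsewhere. Then $L\ge j+1$ and $\omega\le j$, so $\kappa=j$.

(c) Let $V=(0,2,3,0,4,x)$ with $x\in\{12,13\}$. Here $\det(\lambda-H_\mu(k))+2\cos6k$ does not depend on $k$, so
\[
|\lambda_j'(k)|=\frac{12|\sin6k|}{\prod_{l\ne j}|\lambda_j(k)-\lambda_l(k)|}.
\]
By \eqref{eq:kappa} and \eqref{eq:ratio}, the largest of these numbers has exact order $\mu^{-\kappa}$ for almost every $k$. The four eigenvalues of order $\mu$ have derivatives $O(\mu^{-5})$. The other two have derivatives of order $\mu^{-4}|\lambda_1-\lambda_2|^{-1}$. By second order perturbation theory, these two eigenvalues are
\[
-\Bigl(\frac12+\frac1x\Bigr)\mu^{-1}+O(\mu^{-2})\qquad\text{and}\qquad-\Bigl(\frac13+\frac14\Bigr)\mu^{-1}+O(\mu^{-2}).
\]
For $x=13$ their difference has exact order $\mu^{-1}$, so $\kappa=3$. For $x=12$ it is $O(\mu^{-2})$, so $\kappa\le2$, and equality follows from (a).
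\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:site}]
(a) By \eqref{eq:velocities}, Lemma~\ref{l:fibers} and dominated convergence, the square of the limit is $\int\sum_j\|G_j^K\delta_n\|^2\,dk$. Its sum over $n\in W$ is $\int\sum_j\tr(G_j^K)^2\,dk>0$.

(b) For $H=H_{1/\eps}$, the integrand in \eqref{eq:velocities} is a bounded semialgebraic function of $\eps$, $\cos k_j$ and $\sin k_j$. It is thus globally subanalytic on $(0,1)\times[0,2\pi]^d$. By a theorem of Comte, Lion and Rolin \cite{CLR}, the integral in $k$ of such a function is a polynomial in finitely many globally subanalytic functions of $\eps$ and their logarithms. Near $\eps=0$ it is therefore a polynomial in $\log(1/\eps)$ whose coefficients are convergent Puiseux series. The integral is positive, because the group velocity operator has trivial kernel \cite{F21}. Its leading term gives the asserted asymptotics, and (a) gives $\beta\ge\kappa$.

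(c) Take $p=(3,4)$. On $W$, let $V=0$ on the row $n_2=0$ and at the site $o=(0,2)$, and let $V=1$ elsewhere. Then $L=1$, so $\kappa=0$. For almost every $k$, the integrand in \eqref{eq:velocities} for $n=o$ is $I(k)=\sum_u|\nabla\lambda|^2|u(o)|^2$, summed over an orthonormal eigenbasis. We show that $\int I$ has exact order $\eps=1/\mu$.

Eigenvalues near $\mu$ have $u(o)=O(\eps)$ and contribute $O(\eps^2)$. For the others, let $f$ be the restriction of $u$ to the row and let $x=u(o)$. On the sites where $V=1$,
\begin{equation}\label{eq:barrier}
u=-\eps\,\Delta(k)(f+x\delta_o)+O(\eps^2).
\end{equation}
Let $\Lambda(k_1)$ be the $3\times3$ restriction of $\Delta(k)$ to the row. Its eigenvalues are $2\cos(k_1+2\pi l/3)$, and its determinant is $2\cos3k_1$. We have
\[
\lambda x=O(\eps),\qquad(\Lambda-\lambda)f=O(\eps),\qquad\nabla\lambda=(\langle f,\Lambda'f\rangle,0)+O(\eps).
\]
The first two relations give $|x|\,\|\Lambda f\|=O(\eps)$. Hence $I(k)\le C\min\{1,\eps^2/\cos^23k_1\}$, and $\int I\le C\eps$.

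For the lower bound, let $|k_1-\pi/2|\le\eps$ and $|k_2|\le\pi/8$. Some basis vector has $|x|^2\ge1/12$. For this vector, $\lambda=O(\eps)$ and $f=z\varphi+O(\eps)$, where $\varphi=3^{-1/2}(1,1,1)$ and $z=\langle\varphi,f\rangle$. Pair the eigenvalue equation on the row with $\varphi$ and use \eqref{eq:barrier}. This gives
\[
(2\cos k_1-\lambda-2\eps)\,z=\tfrac2{\sqrt3}\,\eps\,x\cos2k_2+O(\eps^2).
\]
The bracket on the left is $O(\eps)$, so $|z|\ge c$. Thus $|\partial_1\lambda|=2|z|^2+O(\eps)$ is bounded below. We conclude that $I\ge c'$ on a set of measure of order $\eps$.
\end{proof}

\begin{remark}\label{r:twothirds}
The error in \eqref{eq:vasy} is optimal in the class of Remark~\ref{r:graphs}. Let $d=2$, $x=\sin k_1$, $y=\sin k_2$ and $\eta=1/256$. With $\sigma_1,\sigma_3$ the Pauli matrices, put
\[
K_0=x(1-\tfrac12\eta y^2)I+\eta y^2(x\sigma_3+y\sigma_1),\qquad J=\frac{I-\sigma_1}{\sqrt2},\qquad
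\sH_\mu=\begin{pmatrix}K_0&J\\J&\mu I\end{pmatrix}.
\]
The eigenvalues $x(1-\frac12\eta y^2)\pm\eta y^2\sqrt{x^2+y^2}$ of $K_0$ satisfy
\[
|\partial_1\lambda|\le1-\tfrac18\eta(x^2+y^2),\qquad|\partial_2\lambda|\le4\eta(x^2+y^2).
\]
Hence $|\nabla\lambda|\le1$, with equality in the limit $k\to0$. So $K=K_0\oplus0$, $\kappa=0$ and $C_V=1$.

By taking a Schur complement, the two lowest eigenvalues of $\sH_\mu$ are those of $K_0+\eps(\sigma_1-I)$ up to a uniform error $O(\eps^2)$. Fix $k_2$ with $\eta y^3=-\eps$. This matrix is then diagonal, and for $x\ge0$ its top eigenvalue is $x(1+\frac12\eta^{1/3}\eps^{2/3})-\eps$. Comparing $k_1=0$ with $k_1=\eps$ gives
\[
v(\sH_\mu)\ge1+\tfrac12\eta^{1/3}\mu^{-2/3}-O(\mu^{-1}).
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACS} H.~Abdul-Rahman, C.~Cedzich, and G.~Stolz. Lieb--Robinson bounds for electric quantum walks. arXiv:2611.20516.

\bibitem{ADFS} H.~Abdul-Rahman, M.~Darras, C.~Fischbacher, and G.~Stolz. Slow propagation velocities in Schr\"odinger operators with large periodic potential. arXiv:2401.11508.

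\bibitem{AFFL} H.~Abdul-Rahman, J.~Fillman, C.~Fischbacher, and W.~Liu. Sharp polynomial velocity decay bounds for multidimensional periodic Schr\"odinger operators. arXiv:2509.04381.

\bibitem{AK} J.~Asch and A.~Knauf. Motion in periodic potentials. \emph{Nonlinearity} 11 (1998), 175--200.

\bibitem{Bron} M.~D. Bronshtein. Smoothness of roots of polynomials depending on parameters. \emph{Siberian Math. J.} 20 (1979), 347--352.

\bibitem{CJWW} C.~Cedzich, A.~Joye, A.~H. Werner, and R.~F. Werner. Exponential tail estimates for quantum lattice dynamics. arXiv:2408.02108.

\bibitem{CLR} G.~Comte, J.-M. Lion, and J.-P. Rolin. Nature log-analytique du volume des sous-analytiques. \emph{Illinois J. Math.} 44 (2000), 884--888.

\bibitem{F21} J.~Fillman. Ballistic transport for periodic Jacobi operators on $\Z^d$. \emph{Oper. Theory Adv. Appl.} 285 (2021), 57--68.

\bibitem{F25} J.~Fillman. Measure of the spectra of periodic graph operators in the large-coupling limit. arXiv:2511.00757.

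\bibitem{Kato} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Springer, second edition, 1976.

\bibitem{KS} E.~Korotyaev and N.~Saburova. Two-sided estimates of total bandwidth for Schr\"odinger operators on periodic graphs. arXiv:2106.08661.

\bibitem{Kuch} P.~Kuchment. An overview of periodic elliptic operators. \emph{Bull. Amer. Math. Soc.} 53 (2016), 343--414.

\bibitem{Last} Y.~Last. On the measure of gaps and spectra for discrete 1D Schr\"odinger operators. \emph{Comm. Math. Phys.} 149 (1992), 347--360.

\bibitem{LR} E.~H. Lieb and D.~W. Robinson. The finite group velocity of quantum spin systems. \emph{Comm. Math. Phys.} 28 (1972), 251--257.

\bibitem{Sab} N.~Saburova. On the measure of spectra for discrete Schr\"odinger operators on periodic graphs. arXiv:2603.29898.

\end{thebibliography}

\end{document}
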